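# Pricing through the buyer's utility: a one-page proof of the Cai–Daskalakis theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Daskalakis gave an additive polynomial-time approximation scheme (PTAS) for pricing items for a unit-demand buyer with independent values in $[0,1]$. We give a self-contained one-page proof with a better running time. Instead of revenue, we maximize the buyer's expected gain from a small discount on all prices. This gain is an integral of a difference of two products of distribution functions, so an elementary dynamic program optimizes it. The method also yields a multiplicative scheme with running time $f(\varepsilon)\cdot\mathrm{poly}(\text{input})$ for discrete, bounded and regular distributions.

## 1. Introduction

### The problem

A buyer has independent values $v_1,\dots,v_n\ge 0$ for $n\ge2$ items, with distribution functions $F_i(s)=\Pr[v_i\le s]$. At prices $p\in[0,\infty)^n$ she buys one item or nothing, so as to attain the utility
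$$u(p)=\max\{0,\ v_1-p_1,\ \dots,\ v_n-p_n\}.$$
Ties are broken by an arbitrary rule, which our algorithms need not know. Let $\pi(p)$ be her payment, $R(p)=\mathbb E\,\pi(p)$, and $\mathrm{OPT}=\sup_pR(p)$. Throughout, $0<\varepsilon\le 1/2$.

As in [CD], a distribution may be given in three ways:

- as an explicit finite list of values and probabilities;
- by an oracle that evaluates $F_i$ to any requested accuracy, together with an *anchor* $s_i$ satisfying $c_1\le F_i(s_i)\le c_2$ for known constants $0<c_1<c_2<1$;
- by samples, in which case guarantees hold with high probability.

### Previous results

Chawla, Hartline and Kleinberg [CHK] gave a constant-factor approximation. Exact optimization is NP-hard [CDPSY].

The main theorem of Cai and Daskalakis [CD, Theorem 1] finds prices with revenue at least $\mathrm{OPT}-\varepsilon$, for values in $[0,1]$, in time $n^{O(\varepsilon^{-4}\log^3(1/\varepsilon))}$. Its proof discretizes values, prices and probabilities in separate reductions. It then runs a dynamic program over joint distributions of the winning value and winning price, controlling the errors by couplings. With a finer discretization and two extreme-value theorems, they also obtain multiplicative schemes [CD, Theorems 2–4]. These run in polynomial time for monotone hazard rate (MHR) distributions and in quasi-polynomial time for regular distributions.

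The strongest later result, and the only other proof I know, is due to Bowers, Garbea, Pountourakis and Taggart [BGPT]. They give a multiplicative PTAS for discrete and for regular distributions, in a framework that also covers delegation and assortment problems. They guess quantiles of the buyer's utility at the optimum and optimize first-order estimates by a knapsack-type dynamic program. A structural theorem about optimal solutions, called utility alignment, controls the error. For pricing they also use discretization and truncation results of [CD].

### What is new

The main contribution is the proof in Section 2 of the following theorem.

**Theorem 1.** *For independent values in $[0,1]$, one can compute $p$ with $R(p)\ge\mathrm{OPT}-\varepsilon$ in time $(n/\varepsilon)^{O(1/\varepsilon^2)}$, after evaluating the $F_i$ at $\mathrm{poly}(n/\varepsilon)$ points to accuracy $1/\mathrm{poly}(n/\varepsilon)$.*

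These evaluations take polynomial time in all three input models (for samples, by Hoeffding's inequality). Also $n/\varepsilon\le n^{1+\log_2(1/\varepsilon)}$. So Theorem 1 contains [CD, Theorem 1], with the exponent reduced to $O(\varepsilon^{-2}\log(1/\varepsilon))$.

Both earlier proofs must track what the buyer pays, which is discontinuous in prices and values. Ours tracks only her utility, which is monotone and 1-Lipschitz. It needs no value discretization, coupling, quantile guessing or structural theorem, and it cites no earlier pricing result.

Section 3 extends the method to the other algorithmic theorems of [CD]. It is not needed for Theorem 1.

**Theorem 2.** *One can compute $p$ with $R(p)\ge(1-\varepsilon)\mathrm{OPT}$ in time $2^{O(\varepsilon^{-3}\log(1/\varepsilon))}\cdot\mathrm{poly}(\text{input length})$ if the distributions are*

- *(a) given explicitly; or*
- *(b) given by oracles and supported in a given interval $[u_{\min},u_{\max}]$ with $u_{\min}>0$; or*
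- *(c) given by oracles and regular (for example, MHR).*

*In case (c), $p$ uses only $O(\varepsilon^{-2}\log(1/\varepsilon))$ distinct prices.*

Here the degree of the polynomial does not depend on $\varepsilon$, unlike in [CD] and [BGPT]. To my knowledge this is new. The last assertion also removes the dependence on $n$ from [CD, Theorem 7].

### Borrowed ideas

Discounting prices to absorb errors is Nisan's trick (see [CHK]). Inequality (2) below is a finite-difference form of the relation between revenue and utility under price scaling used by Chawla, Teng and Tzamos [CTT]. Trimming a dynamic program goes back to Ibarra and Kim [IK], and [CD] also build a cover item by item. The new step is to make the utility difference the objective of the algorithm.

## 2. Proof of Theorem 1

Let $k=\lceil10/\varepsilon\rceil$, $\delta=1/k$, $\theta=1-\delta$ and $h=\delta^2$. Define the buyer's expected gain from a discount by
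$$D(p)=\mathbb E\,[\,u(\theta p)-u(p)\,].$$

**Step 1: It suffices to maximize $D$.** When prices change from $p$ to $\lambda p$, the buyer can keep her old choice. Hence
$$u(\lambda p)\ge u(p)+(1-\lambda)\,\pi(p)\qquad(\lambda\ge0).\tag{1}$$
Apply this to the change from $p$ to $\theta p$ and to the change back. Taking expectations gives
$$\delta R(p)\ \le\ D(p)\ \le\ \frac{\delta}{\theta}\,R(\theta p).\tag{2}$$

Let $P=\{0,h,2h,\dots,1\}$. Given any $p$, form $p'\in P^n$ by lowering the prices above $1$ to $1$ and rounding the others up. Then $u(p')\le u(p)$, since an item priced at $1$ never gives positive utility. Also $u(\theta p')\ge u(\theta p)-h$, since no price rose by more than $h$. So $D(p')\ge D(p)-h$, and (2) gives
$$\max_{P^n}D\ \ge\ \delta\,\mathrm{OPT}-h.\tag{3}$$

**Step 2: $D$ is nearly determined by $2k^2$ products.** For $t\ge0$, independence gives
$$x_{\lambda,t}(p):=\Pr[u(\lambda p)\le t]=\prod_iF_i(\lambda p_i+t).$$
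Since $u(p)\le u(\theta p)$,
$$D(p)=\int_0^\infty\Pr[u(p)\le t<u(\theta p)]\,dt=\int_0^\infty\big(x_{1,t}(p)-x_{\theta,t}(p)\big)\,dt.\tag{4}$$
The integrand vanishes for $t\ge1$. Let $G=\{0,h,\dots,1-h\}$. Call $x(p)=(x_{\lambda,t}(p))_{\lambda\in\{1,\theta\},\,t\in G}$ the *signature* of $p$, and put
$$S(p)=h\sum_{t\in G}\big(x_{1,t}(p)-x_{\theta,t}(p)\big).$$
The integral of a nondecreasing $[0,1]$-valued function exceeds its left Riemann sum of mesh $h$ by an amount in $[0,h]$. Thus $|D-S|\le h$.

Now replace each factor $F_i(\lambda a+t)$, for $a\in P$, by a fixed estimate in $[0,1]$ with error at most $h/n$ and $O(\log(n/\varepsilon))$ bits. Each product moves by at most $h$, so $S$ moves by at most $2h$. From here on, $x$ and $S$ denote the estimated quantities. They satisfy
$$|D(p)-S(p)|\le3h,\qquad |S(p)-S(q)|\le2\,\|x(p)-x(q)\|_\infty.\tag{5}$$

**Step 3: List the signatures approximately.** Define the signature of a prefix $(p_1,\dots,p_i)$ by taking the products over the first $i$ items only. Partition $\mathbb R^{2k^2}$ into cubes of side $h/n$. Let $L_0$ consist of the empty prefix. To form $L_i$, append every price in $P$ to every member of $L_{i-1}$. Among the results whose signatures lie in the same cube, keep only one.

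*Every prefix in $P^i$ has signature within $ih/n$, in the sup norm, of that of some member of $L_i$.*

Indeed, suppose $q\in L_{i-1}$ serves for $(p_1,\dots,p_{i-1})$. Appending $p_i$ to both prefixes multiplies corresponding coordinates by the same number in $[0,1]$, so their distance does not grow. Replacing $(q,p_i)$ by the prefix kept in its cube adds at most $h/n$. This proves the claim by induction.

Each list has at most $(nk^2+1)^{2k^2}$ members, so the running time is $(n/\varepsilon)^{O(1/\varepsilon^2)}$.

**Output.** Choose $\hat p\in L_n$ maximizing $S$, and post the prices $\theta\hat p$. By (5), Step 3 and (3),
$$D(\hat p)\ \ge\ \max_{L_n}S-3h\ \ge\ \max_{P^n}S-5h\ \ge\ \max_{P^n}D-8h\ \ge\ \delta\,\mathrm{OPT}-9\delta^2 .$$
By (2) and $\mathrm{OPT}\le1$,
$$R(\theta\hat p)\ \ge\ \theta\,(\mathrm{OPT}-9\delta)\ \ge\ \mathrm{OPT}-10\delta\ \ge\ \mathrm{OPT}-\varepsilon.\qquad\blacksquare$$

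## 3. Proof of Theorem 2

Now let $k=\lceil60/\varepsilon\rceil$, $\delta=1/k$ and $\theta=1-\delta$. Formulas (1), (2) and (4) did not use boundedness, so they still hold. We cut the integral (4) at a point $T$ that the values rarely exceed. Below $T$ we argue as before. Above $T$ the integral is nearly a sum over items.

We need two standard facts. First, let $M=\max_iv_i$. Posting the price $s$ on every item shows that
$$s\Pr[M>s]\le\mathrm{OPT}.\tag{6}$$

Second, recall that a differentiable distribution $F$, with positive density $f$ inside its support interval, is *regular* if $\varphi(s)=s-(1-F(s))/f(s)$ is nondecreasing there. Such a distribution satisfies
$$s\,(1-F(s))\ \ge\ F(s)\cdot s'\,(1-F(s'))\qquad(0\le s\le s').\tag{7}$$
To see this, note that $\rho(y)=yF^{-1}(1-y)$ has the nonincreasing derivative $\varphi(F^{-1}(1-y))$. So $\rho$ is concave and nonnegative on $(0,1)$, which gives $\rho(y)\ge\frac{1-y}{1-y'}\rho(y')\ge(1-y)\rho(y')$ for $y'\le y$. Take $y=1-F(s)$ and $y'=1-F(s')$. The cases $F(s)=0$ and $F(s')=1$ are trivial.

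### 3.1 The cut point

In each case we know a number $0<\ell\le\mathrm{OPT}$ with $\log(\mathrm{OPT}/\ell)$ polynomially bounded. The inequality $\ell\le\mathrm{OPT}$ always follows from (6).

- In (a), let $u_{\max}$ be the largest possible value, which we may assume is positive. Take $\ell=\frac12u_{\max}\Pr[M=u_{\max}]$. Here $\mathrm{OPT}\le u_{\max}$.
- In (b), take $\ell=u_{\min}/2$. Again $\mathrm{OPT}\le u_{\max}$.
- In (c), take $\ell=(1-c_2)\max_is_i$. By (7), $s(1-F_i(s))\le s_i/c_1$ for every $s$. So $\mathrm{OPT}\le\sum_is_i/c_1=O(n\ell)$.

For $s=\ell,2\ell,4\ell,\dots$, estimate $\Pr[M>s]=1-\prod_iF_i(s)$ to within $\delta/4$. Let $T$ be the first $s$ whose estimate is at most $3\delta/4$. Every rejected $s$ has $\Pr[M>s]>\delta/2$, so $s<2\,\mathrm{OPT}/\delta$ by (6). The search therefore takes polynomial time, and
$$\prod_iF_i(T)\ge\theta,\qquad T\le4\,\mathrm{OPT}/\delta.\tag{8}$$
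Put $h=\delta^3T$ and $\Delta=\delta^2\,\mathrm{OPT}$. Then $h\le4\Delta$.

### 3.2 The price grid

Let $H=u_{\max}$ in cases (a) and (b), and $H=T/\delta$ in case (c). The next lemma replaces the extreme-value theorems of [CD]. The device of resetting high prices to just below a threshold is taken from their paper.

**Lemma 3.** *In case (c), for every $p$ there is $p'\in[0,H]^n$ with $R(p')\ge\theta^4R(p)$.*

*Proof.* Ties have probability zero. Let $B=\{i:p_i>H\}$, and form $p'$ by resetting the prices in $B$ to $\theta H=H-T$. Let $X$ be the payment under $p$ if an item outside $B$ is bought, and $0$ otherwise. Then
$$R(p)\le\mathbb EX+\sum_{i\in B}p_i(1-F_i(p_i)).$$
Under $p'$ the buyer either keeps her choice or switches to an item priced $\theta H$. Since $X\le H$, we have $\pi(p')\ge\theta X$.

For $i\in B$, let $E_i$ be the event that $v_i>H$ and $v_j\le T$ for all $j\ne i$. These events are disjoint, and $\Pr[E_i]\ge\theta(1-F_i(H))$ by (8). On $E_i$ the buyer takes item $i$ under $p'$, and $X\le T$. So on $E_i$ we have $\pi(p')-\theta X\ge\theta(H-T)=\theta^2H$. Therefore
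$$R(p')\ \ge\ \theta\,\mathbb EX+\theta^3\sum_{i\in B}H(1-F_i(H))\ \ge\ \theta\,\mathbb EX+\theta^4\sum_{i\in B}p_i(1-F_i(p_i))\ \ge\ \theta^4R(p).$$
The middle step uses (7) and $F_i(H)\ge\theta$. ∎

Let $P=\{h(1+\delta^2)^j:0\le j\le J\}$, where $J\ge0$ is least such that $\max P\ge H$. Its size is polynomial in the input length and $k$. In case (c) we have $H/h=k^4$, so $|P|=O(k^2\log k)$.

Take any $p$, restricted in case (c) to $[0,H]^n$. Form $p'\in P^n$ by lowering the prices above $\max P$ to $\max P$ and rounding the others up. As in Step 1, $u(p')\le u(p)$. Also $p_i'\le(1+\delta^2)p_i+h$, so $\theta p'_i\le(1-\delta\theta)p_i+h$. By (1) with $\lambda=1-\delta\theta$, we get $D(p')\ge\delta\theta R(p)-h$. Using Lemma 3 in case (c), we conclude that in all cases
$$\max_{P^n}D\ \ge\ \delta\theta^5\,\mathrm{OPT}-h\ \ge\ \delta\,\mathrm{OPT}-9\Delta.\tag{9}$$

### 3.3 The tail is nearly additive

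Define $x$ and $S$ as in Step 2, now with the $k^3$ points $G=\{0,h,\dots,T-h\}$. The part of (4) over $[0,T]$ is within $h$ of $S(p)$. Let $D_\infty(p)$ be the part over $[T,\infty)$. By telescoping, the integrand equals
$$\sum_i\big[F_i(p_i+t)-F_i(\theta p_i+t)\big]\prod_{j<i}F_j(p_j+t)\prod_{j>i}F_j(\theta p_j+t).$$
For $t\ge T$, the factor multiplying each bracket lies in $[\theta,1]$ by (8). Hence $\theta W\le D_\infty\le W$, where $W(p)=\sum_iw_i(p_i)$ and
$$w_i(a)=\int_T^\infty\big[F_i(a+t)-F_i(\theta a+t)\big]\,dt=\int_{\theta a+T}^{a+T}(1-F_i(s))\,ds.$$
By (2),
$$0\le W-D_\infty\le(\delta/\theta)D\le(\delta/\theta)^2\,\mathrm{OPT}\le2\Delta.$$
So $|D-S-W|\le h+2\Delta$.

We now fix rational estimates of all these quantities.

- Estimate each factor $F_i(\lambda a+t)$ to within $\tau=\delta^3/n$ and clip it to $[0,1-\tau]$. The error is still at most $\tau$. So $S$ moves by at most $2Tn\tau=2h$.
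- Estimate $w_i(a)$ by a Riemann sum with $nk$ points for its second integral. By (6), the monotone integrand lies between $0$ and $\mathrm{OPT}/(\theta a)$. The mesh is $\delta^2a/n$, so the error is at most $2\Delta/n$. Evaluating $F_i$ to within $h/(n\max P)$ adds at most $h/n$. So $W$ moves by at most $2\Delta+h$.

The estimated quantities therefore satisfy, on $P^n$,
$$|D-S-W|\le4h+4\Delta\le20\Delta,\qquad|S(p)-S(q)|\le2T\,\|x(p)-x(q)\|_\infty.\tag{10}$$

### 3.4 A shorter list

Step 3, keeping in each cube a prefix of largest weight $W$, would now give a PTAS. To remove $\varepsilon$ from the exponent of $n$, we use geometric cells and merge along a balanced tree. Both devices are standard; see [PY] and [BN].

**Lemma 4.** *By examining at most $n|P|+k^{O(k^3)}n^2$ candidates, one can compute $L\subseteq P^n$ such that every $p\in P^n$ has some $q\in L$ with $\|x(p)-x(q)\|_\infty\le\delta^3$ and $W(q)\ge W(p)$.*

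*Proof.* For an assignment of prices to a nonempty block of items, define $x$ and $W$ using those items only. Put $z=1-x\in[\tau,1]^{2k^3}$. Joining two blocks combines their $z$-vectors coordinatewise by
$$z\oplus z'=z+z'-zz'.$$
On $[0,1]^2$ this operation is nondecreasing in each argument, and $(cz)\oplus(cz')\ge c\,(z\oplus z')$ for $0\le c\le1$. So if each argument changes by at most a given factor, the result changes by at most that factor.

Place the items at the leaves of a binary tree with $m=\lceil\log_2n\rceil+1$ levels, and let $\gamma=\delta^3/(2m)$. The candidates at a leaf are the prices in $P$. The candidates at any other node are all concatenations of one kept assignment from each child. At every node, group the candidates by the vector $\lfloor\log_{1+\gamma}z\rfloor$, and keep one of largest weight from each group. Let $L$ be the list kept at the root.

Consider a node of height $j$, where leaves have height $1$. By induction, every assignment to its block has a kept assignment of at least the same weight whose $z$-coordinates agree with its own within a factor $(1+\gamma)^j$. At the root this factor is at most $e^{\delta^3/2}\le1+\delta^3$. Since $z\le1$, the additive error is at most $\delta^3$.

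Each node keeps at most
$$N=\big(2+\log_{1+\gamma}(1/\tau)\big)^{2k^3}=(k\ln n)^{O(k^3)}$$
assignments, so at most $n|P|+nN^2$ candidates are examined. Finally, $(\ln n)^b\le b!\,n$ for every integer $b\ge0$, by the exponential series. Hence $N^2\le k^{O(k^3)}n$. ∎

### 3.5 Conclusion

Choose $\hat p\in L$ maximizing $S+W$, and post $\theta\hat p$. By Lemma 4 and (10), restricting from $P^n$ to $L$ lowers the maximum of $S+W$ by at most $2h\le8\Delta$. So (10) and (9) give
$$D(\hat p)\ \ge\ \max_{P^n}D-48\Delta\ \ge\ \delta\,(1-57\delta)\,\mathrm{OPT}.$$
By (2), $R(\theta\hat p)\ge(1-58\delta)\mathrm{OPT}\ge(1-\varepsilon)\mathrm{OPT}$.

All numbers used have bit length polynomial in the input length and $k$, so Lemma 4 gives the stated running time. The posted prices lie in $\theta P$, which has $O(\varepsilon^{-2}\log(1/\varepsilon))$ elements in case (c). ∎

**Remark on samples.** In case (c), the accuracy required of the oracles is inverse polynomial in $n/\varepsilon$, and empirical medians serve as anchors. In case (b), it is inverse polynomial in $n/\varepsilon$ and $u_{\max}/u_{\min}$. So the oracles can be simulated with a number of samples polynomial in these parameters.

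## Appendix: the MHR extreme-value theorem

Neither extreme-value theorem of [CD] was used above, and we do not reprove the one for regular distributions. The MHR theorem [CD, Theorem 19] has other applications, so we record a short proof. Their constant $36$ becomes $4$.

**Proposition 5.** *For independent nonnegative MHR values, one can efficiently compute $\beta$ such that $\Pr[M\ge\beta/2]\ge1-e^{-1/2}$ and, for all $0<\varepsilon<1/4$,*
$$\mathbb E\big[M\cdot\mathbf 1\{M\ge2\beta\log_2(1/\varepsilon)\}\big]\le4\beta\varepsilon\log_2(1/\varepsilon).$$

*Proof.* By the MHR property, $\ln\Pr[v_i>s]$ is concave in $s$, and it vanishes at $0$. Hence $\Pr[v_i>cs]\le\Pr[v_i>s]^c$ for $c\ge1$.

Let $\sigma(s)=\sum_i\Pr[v_i>s]$, and let $s^*$ be the largest anchor. Then $\sigma(cs^*)\le n(1-c_1)^c$ and $\sigma(s^*/c)\ge(1-c_2)^{1/c}$ for $c\ge 1$. Estimate $\sigma$ to within $0.1$ at the points $2^js^*$ with $|j|=O(\log n)$, and find two consecutive points where the estimates pass from above $0.6$ to at most $0.6$. This gives $\beta$ with $\sigma(\beta/2)\ge0.5$ and $\sigma(\beta)\le0.7$.

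The first claim follows from $\Pr[M\le\beta/2]\le e^{-\sigma(\beta/2)}$. For $c\ge1$,
$$\Pr[M>c\beta]\le\sum_i\Pr[v_i>\beta]^c\le\sigma(\beta)^c\le0.7^{\,c}.$$
Put $c_0=2\log_2(1/\varepsilon)>4$, so that $0.7^{\,c_0}\le\varepsilon$. Integrating the tail bounds the expectation by
$$\beta\,0.7^{\,c_0}\Big(c_0+\frac1{\ln(10/7)}\Big)\le\beta\varepsilon(c_0+3)\le2\beta\varepsilon c_0.\qquad\blacksquare$$

## References

- **[BGPT]** R. Bowers, M. Garbea, E. Pountourakis, S. Taggart. Polynomial-time approximation schemes via utility alignment: unit-demand pricing and more. FOCS 2025, 1979–2002. arXiv:2506.20030.
- **[BN]** K. Bringmann, V. Nakos. A fine-grained perspective on approximating Subset Sum and Partition. SODA 2021. arXiv:1912.12529.
- **[CD]** Y. Cai, C. Daskalakis. Extreme-value theorems for optimal multidimensional pricing. FOCS 2011; *Games and Economic Behavior* 92 (2015), 266–305. arXiv:1106.0519. Theorem numbers refer to the revised arXiv version.
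- **[CDPSY]** X. Chen, I. Diakonikolas, D. Paparas, X. Sun, M. Yannakakis. The complexity of optimal multidimensional pricing. SODA 2014. arXiv:1311.2138.
- **[CHK]** S. Chawla, J. Hartline, R. Kleinberg. Algorithmic pricing via virtual valuations. EC 2007. arXiv:0808.1671.
- **[CTT]** S. Chawla, Y. Teng, C. Tzamos. Buy-many mechanisms are not much better than item pricing. EC 2019. arXiv:1902.10315.
- **[IK]** O. Ibarra, C. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. *Journal of the ACM* 22 (1975), 463–468.
- **[PY]** C. Papadimitriou, M. Yannakakis. On the approximability of trade-offs and optimal access of web sources. FOCS 2000.
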